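\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ddb}{i\partial\bar{\partial}}

\title{Kobayashi positive vector bundles that are not Griffiths positive\thanks{Mathematics Subject Classification 32L05, 32J25, 14J60. \newline Keywords: Kobayashi positivity, Griffiths positivity, ampleness.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
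We show that Kobayashi positivity does not imply Griffiths positivity. Counterexamples exist on every projective manifold of dimension at least two, and in rank two on every projective surface. For any given $k$, they can be chosen so that none of the first $k$ tensor or symmetric powers is Griffiths semipositive.

Combined with a theorem of Liu and Wan, our methods show that ampleness, Kobayashi positivity, and Griffiths positivity are three different conditions on each of these manifolds. The proof compares Finsler and Hermitian metrics to first order along a deformation of a bundle attached to the Fermat quartic.
\end{abstract}

\section{Introduction}

In \cite{WuIII}, Wu proved that quotients, tensor products, and tensor, symmetric and exterior powers of Kobayashi positive vector bundles are Kobayashi positive. The same operations preserve ampleness \cite{Hart66} and Griffiths positivity \cite{Griff69}. His theorem was thus evidence that the three notions coincide, as conjectured by Griffiths \cite{Griff69} and Kobayashi \cite{Kob75}. One always has
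\begin{equation}\label{chain}
\text{Griffiths positive}\ \Longrightarrow\ \text{Kobayashi positive}\ \Longrightarrow\ \text{ample},
\end{equation}
the second implication being due to Feng, Liu and Wan \cite{FLW}, and on curves the three notions agree \cite{Umemura,CampanaFlenner}.

Du and Xie \cite{DuXie} recently disproved Griffiths' conjecture with a rank two bundle on an abelian surface, and \cite{OpenAI} gives examples on $\PP^1\times\PP^1$. Liu and Wan \cite{LiuWan} showed that the second arrow in (\ref{chain}) cannot be reversed on any Hirzebruch surface. To our knowledge, the converse of the first arrow has remained open. We show that it is false, and that passing to any fixed one of the tensor or symmetric powers in Wu's theorem does not repair it.

Throughout, $X$ and $Y$ are connected complex projective manifolds, and vector bundles are holomorphic. We write $S^\lambda E$ for the Schur power of $E$ given by a partition $\lambda$. The main result is as follows.

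\begin{theorem}\label{thm 1}
Let $X$ have dimension $n\geq 2$. Let $k\geq1$ and $r\geq n$ be integers with $(n,r)\neq(3,3)$.
\begin{enumerate}
\item There is a Kobayashi positive vector bundle $E$ of rank $r$ on $X$ such that none of the bundles $E^{\otimes j}$ and $S^jE$, $1\leq j\leq k$, is Griffiths semipositive. In particular, $E$ is not Griffiths positive.
\item If $n=2$, then $E$ can be chosen so that $S^\lambda E$ is not Griffiths semipositive for any partition $\lambda$ with $1\leq|\lambda|\leq k$ and fewer than $r$ rows.
\end{enumerate}
\end{theorem}

The case $n=r=2$ is the smallest possible. The bound $k$ cannot be dropped, because high symmetric powers of an ample bundle are Griffiths positive \cite{Griff69}. For $k\geq r-1$, the second statement covers all exterior powers $\bigwedge^jE$ with $1\leq j<r$. In rank two it is sharp: $S^jE\otimes\det E$ is Griffiths positive for every ample $E$ and $j\geq0$ \cite{Berndtsson09,MT}, so a Schur functor takes all Kobayashi positive rank two bundles to Griffiths positive bundles if and only if its partition has two rows.

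We do not settle the case $n=r=3$, or the ranks $2\leq r<n$, on an arbitrary $X$. Some restriction on the rank is to be expected, since rank two bundles on projective spaces of high dimension are conjectured to split. On $\PP^2\times\PP^{n-2}$ every rank $r\geq2$ occurs, by taking the exterior tensor product of an example on $\PP^2$ with $O(1)$.

The constructions in \cite{DuXie,LiuWan} first exclude positive metrics on a Euclidean open subset of a moduli space, and then find an ample bundle in that subset because ampleness is Zariski open. This last step is not available for Kobayashi positivity. We work instead at the boundary of positivity. Our starting point is a rank two subbundle $F$ of a trivial bundle on $\PP^2$, whose standard metric is seminegative and degenerates along a net of quartic curves. We deform $F$ to $F_t$. To first order in $t$, seminegativity is restored by solving a Poisson equation on each quartic, and the corrected metric is convex because it is close to a Hermitian one. So the loss for convex Finsler metrics is $o(t)$. For a Hermitian metric on $S^kF_t$, the correction would have to be polynomial on the fibers of $F$. It is not, because the $L^2$ norms of holomorphic one-forms on the quartics involve fractional powers of their coefficients. So the loss for Hermitian metrics is at least of order $t$.

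Two ingredients come from the works just mentioned. Du and Xie \cite{DuXie,DuXieJet} treat plurisubharmonicity as a linear inequality on the metric and integrate by parts; Lemma \ref{estimate} follows this idea. Pulling back by a power map before twisting by a line bundle, as we do in Proposition \ref{plane}, is also the form of the examples in \cite{OpenAI}.

The tools that carry our example from $\PP^2$ to other manifolds also give the next theorem. Its first statement extends Wu's result on pull-backs by immersions \cite[Theorem 2]{WuIII}. Its second statement takes the example of Liu and Wan as input.

\begin{theorem}\label{thm 2}
\
\begin{enumerate}
\item Let $g:Y\to X$ be a finite morphism and $E$ a vector bundle on $X$. If $E$ is Kobayashi positive, so is $g^*E$. The converse holds if $g$ is surjective.
\item If $X$ has dimension $n\geq2$ and $r\geq\max(n,6)$, then $X$ carries an ample vector bundle of rank $r$ that is not Kobayashi positive.
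\end{enumerate}
\end{theorem}

Together with the results on curves, Theorems \ref{thm 1} and \ref{thm 2} decide the conjectural equivalences on every base.

\begin{corollary}
On a projective curve, both arrows in (\ref{chain}) are equivalences. On a projective manifold of dimension at least two, neither is.
\end{corollary}

\section{Preliminaries}

\subsection{Finsler metrics}

Let $F\to X$ be a vector bundle and $P(F)$ the bundle of lines in its fibers. A Finsler metric on $F$ is a continuous function $N:F\to[0,\infty)$ that is smooth and positive on $F\setminus 0$ and satisfies $N(\lambda\xi)=|\lambda|N(\xi)$ for $\lambda\in\C$. It is strongly pseudoconvex if the complex Hessian of $N^2$ along the fibers is positive definite on $F\setminus0$, and strongly convex if the real Hessian is. A bundle is Kobayashi positive if it has a strongly pseudoconvex Finsler metric of positive Kobayashi curvature \cite{Kob75}. We use this notion only through the following characterization. It combines the duality theorem of Sommese and Demailly \cite{Sommese,DemaillyMSRI} with Wu's convexity theorem \cite[Corollary 2]{Wu22}; see \cite[Subsection 2.2]{WuIII}.

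\begin{lemma}\label{dual}
A bundle $E$ is Kobayashi positive if and only if $E^*$ has a strongly convex Finsler metric $N$ such that $N^2$ is strongly plurisubharmonic on $E^*\setminus0$. For such a metric, $\ddb\log N$ descends to a positive form on $P(E^*)$.
\end{lemma}

We need two standard facts. First, let $U\geq0$ be a continuous function on $F$ with $U(\lambda\xi)=|\lambda|^sU(\xi)$ for some $s>0$. If $U$ is plurisubharmonic, then so is $|e^f|^sU(x,\xi)=U(x,e^f\xi)$ for every local holomorphic function $f$ on $F$. Hence $\log U$ is plurisubharmonic, the constant $-\infty$ being allowed. In particular, $e^\psi U$ is plurisubharmonic whenever $\psi$ is a smooth plurisubharmonic function on the base.

Second, let $g:Y\to X$ be finite and surjective, and let $U$ be continuous and plurisubharmonic on $g^*F$. Then the trace
$$g_*U(x,\xi)=\sum_{g(y)=x}U(y,\xi),$$
with points counted with multiplicity, is continuous and plurisubharmonic on $F$.

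On projective space we put $\omega=\ddb\log|x|^2$. For a bundle $F$ on $\PP^n$, an integer $k\geq1$, and $\delta\geq0$, let $\cP_k(F,\delta)$ be the set of continuous functions $U:F\to[0,\infty)$ such that
\begin{itemize}
\item on each fiber, $U$ is a polynomial of bidegree $(k,k)$ in $(\xi,\bar\xi)$;
\item $e^{\delta\varphi}U$ is plurisubharmonic for every local potential $\varphi$ of $\omega$.
\end{itemize}
By the first fact, $\cP_k(F,\delta)$ increases with $\delta$.

\begin{lemma}\label{poly}
Let $W$ be a bundle on $\PP^n$ and $g:X\to\PP^n$ a finite surjective morphism. If $g^*S^kW$ is Griffiths semipositive, then $\cP_k(W^*,0)$ contains a function that is positive on $W^*\setminus0$.
\end{lemma}

\begin{proof}
The dual metric on $g^*S^kW^*$ is Griffiths seminegative, so its squared norm is plurisubharmonic on the total space. Take the trace of the function $\xi\mapsto\|\xi^k\|^2$ on $g^*W^*$.
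\end{proof}

\subsection{Regularization of continuous norms}

A \emph{negative norm} on $F\to X$ is a continuous function $N$ on $F$, which is a norm on every fiber, such that $\ddb\log N\geq\kappa$ as currents on $F\setminus0$ for some K\"ahler form $\kappa$ on $X$. The next lemma is a form of the regularization in \cite[Subsection 2.3]{WuIII}. We give a short proof by the method of Richberg \cite{Richberg}.

\begin{lemma}\label{norm}
A bundle $E$ is Kobayashi positive if and only if $E^*$ has a negative norm.
\end{lemma}

\begin{proof}
One direction follows from Lemma \ref{dual}. For the other, let $G$ be the square of a negative norm, with $\ddb\log G\geq\kappa$. Choose finitely many coordinate balls $B_j''\Subset B_j'\Subset B_j$ such that the $B_j''$ cover $X$, the bundle is trivial on $B_j$, and $\kappa=\ddb\varphi_j$ on $B_j$. For small $\tau>0$ there are smooth functions $\psi_j$ on $B_j$ with $\psi_j=0$ on $B_j''$, $\psi_j=-\tau$ near $\partial B_j'$, and $\ddb\psi_j\geq-\kappa/2$.

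Average $(e^{-\varphi_j}G)(z-w,A\xi)$ against a smooth probability density in $(w,A)\in\C^n\times GL_r(\C)$ supported very near $(0,I)$. Add a small positive multiple of $|\xi|^2$, and multiply by $e^{\varphi_j}$. The result $G_j$ is the square of a strongly convex Finsler metric near $\overline{B_j'}$. It satisfies $\ddb\log G_j\geq\kappa$, and we may arrange that $|\log(G_j/G)|<\tau/4$. The function $e^{\psi_j}G_j$ is strongly plurisubharmonic off the zero section. Indeed, its Levi form is positive on vectors with nonzero base component because $\ddb(\psi_j+\log G_j)\geq\kappa/2$, and on vertical vectors by strong convexity.

Let $\rho$ be a smooth probability density supported in $(-\tau/4,\tau/4)$, and set
$$\widetilde G(x,\xi)=\int\max_{j:\,x\in B_j'}\big(e^{s_j+\psi_j(x)}G_j(x,\xi)\big)\prod_j\rho(s_j)\,ds_j.$$
Near $\partial B'_j$ the $j$-th term never attains the maximum. So $\widetilde G$ is locally a regularized maximum of finitely many smooth functions, and it is smooth off the zero section. Strong convexity and strong plurisubharmonicity pass to these maxima and their averages. Now apply Lemma \ref{dual} to $\widetilde G^{1/2}$.
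\end{proof}

\subsection{Lemmas}

The first lemma is an immediate consequence of compactness of the unit sphere bundle.

\begin{lemma}\label{linear}
Let $Q_0$ and $Q_1$ be continuous quadratic forms on a vector bundle over a compact space. Suppose that $Q_0\geq0$, and that $Q_1$ is positive on the nonzero null vectors of $Q_0$. Then $Q_1+CQ_0$ is positive definite for large $C$.
\end{lemma}

The second is well known for closed forms; the gluing argument is of the kind used in \cite{DemaillyPaun}.

\begin{lemma}\label{curve}
Let $Z$ be a compact reduced curve in a complex manifold $M$. Let $\beta$ be a smooth real $(1,1)$-form on $M$ with positive integral over every irreducible component of $Z$. Then there is a smooth real function $u$ on $M$ such that $\beta+\ddb u>0$ in a neighborhood of $Z$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the singular set of $Z$. On each component of the normalization, solve a Poisson equation to make $\beta+\ddb v$ the sum of a positive smooth form and small positive point masses at the preimages of $\Sigma$. Then $v$ is smooth on $Z\setminus\Sigma$ and tends to $-\infty$ at $\Sigma$.

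Take disjoint closed coordinate balls $B$ centered at the points of $\Sigma$. On each choose a smooth function $w$ with $\beta+\ddb w>0$ and with $w<v-1$ on $Z\cap\partial B$. Replace $v$ on $Z\cap B$ by a regularized maximum of $v$ and $w$. The new function equals $w$ near the center, so it has a smooth extension $u_0$ to $M$ that equals $w$ near the center in $M$. Thus $\beta+\ddb u_0$ is positive near $\Sigma$, and positive on the tangent lines of $Z\setminus\Sigma$.

Patch the sums of squared moduli of local generators of the ideal of $Z$ by a partition of unity, obtaining a function $u_1$. Along $Z$ we have $\ddb u_1\geq0$, and at regular points the kernel is the tangent line of $Z$. By Lemma \ref{linear}, $u=u_0+Cu_1$ works for large $C$.
\end{proof}

\section{A family of bundles on the projective plane}

\subsection{The deformation}

Let $V=\C^3$, with standard basis $e_0,e_1,e_2$ and standard norm. For $\xi\in V$ put
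$$f_\xi(x)=\xi_0x_0^4+\xi_1x_1^4+\xi_2x_2^4,$$
and for $\xi\neq0$ let $C_\xi\subset\PP^2$ be the curve $f_\xi=0$. Our basic bundle is
$$F=\{(x,\xi)\in\PP^2\times V: f_\xi(x)=0\}.$$
It has rank two and fits in the exact sequence
\begin{equation}\label{F}
0\to F\to V\otimes O\to O(4)\to0.
\end{equation}
The constant vector $\xi$ is a holomorphic section of $F$ over $C_\xi$.

Put $T=(\C^*)^3\subset V$ and $F^\circ=\{(x,\xi)\in F:\xi\in T\}$. For $\xi\in T$, the substitution $y_j=\xi_j^{1/4}x_j$ identifies $C_\xi$ with the Fermat quartic. So $F^\circ\to T$ is a locally trivial family of smooth curves of genus three. Let $\Omega=x_0\,dx_1\wedge dx_2-x_1\,dx_0\wedge dx_2+x_2\,dx_0\wedge dx_1$. The residues
$$\eta_m=\Res_{C_\xi}\frac{x_m\Omega}{f_\xi},\qquad m=0,1,2,$$
form a basis of the holomorphic one-forms on $C_\xi$. The same substitution gives
\begin{equation}\label{hodge}
i\int_{C_\xi}\eta_m\wedge\bar\eta_m=c_m\,|\xi_0\xi_1\xi_2\xi_m|^{-1/2},
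\end{equation}
with constants $c_m>0$. The fractional exponent in (\ref{hodge}) is the source of our obstruction.

Let $\Gamma$ be the group of triples $\gamma=(\gamma_0,\gamma_1,\gamma_2)$ of fourth roots of unity. It acts diagonally on $\PP^2$, preserving each $C_\xi$, and on $F$ by $(x,\xi)\mapsto(\gamma x,\xi)$. A function or form $s$ has \emph{weight} $\chi$ if $\gamma^*s=\chi(\gamma)s$ for all $\gamma$. Its component of weight $\chi$ is $s^\chi=|\Gamma|^{-1}\sum_\gamma\bar\chi(\gamma)\gamma^*s$. The form $\eta_m$ has weight
$$\chi_m(\gamma)=\gamma_0\gamma_1\gamma_2\gamma_m.$$
The six characters $\chi_m,\bar\chi_m$ are distinct and nontrivial. Note also that a two-form of nontrivial weight has integral zero over $C_\xi$.

\begin{lemma}\label{alpha}
We have $H^2(\PP^2,\End F)=0$. For each $m$ there is a smooth $\db$-closed $(0,1)$-form $\alpha_m$ with values in $\End F$, of weight $\bar\chi_m$, such that
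\begin{equation}\label{period}
\int_{C_\xi}\eta_m\wedge\alpha_m\xi=e_m\qquad\text{for all }\xi\in T.
\end{equation}
Here $\alpha_m\xi$ is regarded as a $V$-valued form on $C_\xi$.
\end{lemma}

\begin{proof}
The dual of (\ref{F}) gives $H^2(F^*)=0$ and $H^1(F^*(4))=0$. Tensoring (\ref{F}) with $F^*$, we conclude that $H^2(\End F)=0$ and that
\begin{equation}\label{onto}
H^1(\End F)\to H^1(F^*\otimes V)\quad\text{is surjective.}
\end{equation}

By Serre duality there is an $O(-4)$-valued $(0,2)$-form $\mu$ with $\int x_m\Omega\wedge\mu\neq0$. Since $H^2(O)=0$, we can solve $\db\sigma_j=x_j^4\mu$ for $j=0,1,2$. Put $\sigma(\xi)=\sum\xi_j\sigma_j$. Then $\db\sigma(\xi)=f_\xi\mu$, so $\sigma$ restricts to a closed $F^*$-valued $(0,1)$-form. By the residue formula,
$$2\pi i\int_{C_\xi}\eta_m\wedge\sigma(\xi)=\pm\int_{\PP^2}\frac{x_m\Omega}{f_\xi}\wedge\db\sigma(\xi)=\pm\int_{\PP^2}x_m\Omega\wedge\mu.$$
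This does not depend on $\xi$. After scaling $\mu$, we have $\int_{C_\xi}\eta_m\wedge\sigma(\xi)=1$.

By (\ref{onto}) there is a closed $\End F$-valued form $\alpha_m=\sigma\otimes e_m+\db s$, with $s$ a smooth section of $F^*\otimes V$. On $C_\xi$ we have $\alpha_m\xi=\sigma(\xi)e_m+\db(s\xi)$, which gives (\ref{period}). Replacing $\alpha_m$ by its component of weight $\bar\chi_m$ does not change the integral.
\end{proof}

Put $\alpha=\alpha_0+\alpha_1+\alpha_2$. Since $H^2(\End F)=0$, the deformations of $F$ are unobstructed (see \cite[Chapter VII]{Kob87}). So there is a holomorphic bundle over $\PP^2\times\Delta$, with $\Delta$ a disc, whose restrictions $F_t$ satisfy $F_0=F$ and whose Kodaira--Spencer class at $0$ is $[\alpha]$. From now on $t$ is real. We identify the $F_t$ with $F$ as smooth bundles in such a way that their Dolbeault operators depend smoothly on $t$ and
\begin{equation}\label{dbar}
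\db_t=\db+t\alpha+O(t^2).
\end{equation}

\subsection{Convex Finsler metrics}

\begin{proposition}\label{finsler}
Let $\varepsilon>0$. For all sufficiently small $t>0$, the bundle $F_t$ has a strongly convex Finsler metric $N_t$ with $\ddb\log N_t^2+\varepsilon t\omega\geq0$ on $F_t\setminus0$.
\end{proposition}

\begin{proof}
The manifolds $P(F_t)$ are given by a smooth family of complex structures $J_t$ on $P=P(F)$. Let $\Theta_t$ be the form on $P$ induced by $i\partial_t\db_t\log|\xi|^2$. It is closed and represents $2\pi c_1(O_P(1))$ for every $t$. Hence its derivative $\dot\Theta$ at $t=0$ is exact.

Let $p:P\to P(V)$ be the map $(x,[\xi])\mapsto[\xi]$. Its fibers are the curves $C_\xi$. The form $\Theta_0$ is the pull-back by $p$ of the Fubini--Study form, so it is semipositive with kernel $\ker dp$.

The form $\beta=\dot\Theta^{1,1}+\varepsilon\omega$ has positive integral over each irreducible component of each fiber of $p$. By Lemma \ref{curve} and compactness, there are a finite open cover $\{D_j\}$ of $P(V)$ and smooth functions $u_j$ with $\beta+\ddb u_j>0$ on $p^{-1}(D_j)$. Take a subordinate partition of unity $\{\rho_j\}$ and put $u=\sum(\rho_j\circ p)u_j$. The terms of $\ddb u$ that involve derivatives of $\rho_j\circ p$ vanish on $\ker dp$. Therefore $\beta+\ddb u$ is positive on $\ker dp$ at every point of $P$.

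Consider the quadratic forms on the real tangent bundle of $P$ given by
$$q_t(w)=\big(\Theta_t+t\,i\partial_t\db_tu+\varepsilon t\omega\big)(w,J_tw)=Q_0(w)+tQ_1(w)+O(t^2)|w|^2.$$
Here $Q_0\geq0$, and its null vectors form $\ker dp$. For such a vector $\Theta_0(w,\cdot)=0$, so the derivative of $J_t$ does not contribute to $Q_1(w)$, and
$$Q_1(w)=(\beta+\ddb u)(w,J_0w)>0\qquad(0\neq w\in\ker dp).$$
By Lemma \ref{linear}, $Q_1+CQ_0$ is positive definite for some $C>0$. For $0<t\leq1/C$ we have $Q_0+tQ_1\geq t(Q_1+CQ_0)$. Hence $q_t$ is positive definite for small $t>0$.

So $N_t^2=e^{tu}|\xi|^2$ satisfies the required inequality. On the unit sphere bundle, its real Hessian along the fibers converges uniformly to that of $|\xi|^2$ as $t\to0$. Thus $N_t$ is strongly convex for small $t$.
\end{proof}

\subsection{Polynomial metrics}

For $U\in\cP_k(F_t,\delta)$, let $U'(\xi)$ denote the complex linear part of the derivative of $U$ along the fiber. On $C_\xi$ we have the continuous function $U(\xi)$ and the continuous $(0,1)$-form $A=U'(\xi)(\alpha\xi)$. For a smooth function $\phi$ on $C_\xi$, set
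$$\Lambda_\xi(\phi)=\int_{C_\xi}U(\xi)\,\ddb\phi+t\int_{C_\xi}\big(i\partial\phi\wedge A-i\db\phi\wedge\bar A\big).$$

\begin{lemma}\label{estimate}
Fix $k$ and a compact set $K\subset T$. There is a constant $C$ such that
$$|\Lambda_\xi(\phi)|\leq C(\delta+t^2)\|\phi\|_{C^2}$$
for all small $t>0$, all $0\leq\delta\leq1$, all $\xi\in K$, and all $U\in\cP_k(F_t,\delta)$ that are bounded by $1$ on the unit sphere bundle.
\end{lemma}

\begin{proof}
Let $W(z,\zeta)$ be a smooth plurisubharmonic function on the product of a disc with $\C^2$, with Levi form $L$. For any smooth map $s$ from the disc to $\C^2$, the chain rule gives
\begin{equation}\label{chainrule}
\partial_z\partial_{\bar z}\big(W(z,s)\big)-2\re\partial_z\big(W'(z,s)s_{\bar z}\big)=L(1,s_z)-L(0,s_{\bar z})\geq-L(0,s_{\bar z}).
\end{equation}
The quantities $W(z,s)$, $W'(z,s)s_{\bar z}$ and $L(0,s_{\bar z})$ involve no derivative of $W$ in $z$. By convolution in $z$, the inequality between the outer terms of (\ref{chainrule}) therefore holds, in the sense of distributions, when $W$ is only continuous, plurisubharmonic, and polynomial of bidegree $(k,k)$ in $\zeta$. These three quantities do not depend on the holomorphic frame.

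Cover $\PP^2$ by finitely many balls on which $\omega$ has a bounded potential $\varphi$. Apply the inequality to $W=e^{\delta\varphi}U$ on $F_t|_{C_\xi}$ and to the smooth section $s=\xi$. By (\ref{dbar}), $\db_t\xi=t\alpha\xi+O(t^2)$. The coefficients of $U$ are bounded in terms of $k$, so the last term of (\ref{chainrule}) is $O(t^2)$. For $\phi\geq0$ supported in one of the balls, we get
$$\int_{C_\xi}W(\xi)\,\ddb\phi+2\re\int_{C_\xi}i\partial\phi\wedge W'(\xi)(\db_t\xi)\geq-Ct^2\|\phi\|_{C^0}.$$
Replacing $W$ by $U$ and $\db_t\xi$ by $t\alpha\xi$ changes the left side by $O(\delta+t^2)\|\phi\|_{C^2}$. A fixed partition of unity then gives
$$\Lambda_\xi(\phi)\geq-C(\delta+t^2)\|\phi\|_{C^2}\qquad\text{for all }\phi\geq0.$$
Finally, $\Lambda_\xi(1)=0$. For real $\phi$, apply the last inequality to $\|\phi\|_{C^0}\pm\phi$. The complex case follows by linearity.
\end{proof}

\begin{proposition}\label{obstruction}
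For every $k\geq1$ there is $\varepsilon>0$ such that $\cP_k(F_t,\varepsilon t)=\{0\}$ for $0<t<\varepsilon$.
\end{proposition}

\begin{proof}
Suppose not. Then there are positive numbers $t_\nu\to0$ and $\delta_\nu=o(t_\nu)$, and functions $U_\nu\in\cP_k(F_{t_\nu},\delta_\nu)$ with maximum $1$ on the unit sphere bundle. Let $A_\nu$ be the form $A$ belonging to $U_\nu$.

In this proof $\partial$ and $\db$ act along the curves $C_\xi$. We write $\iint$ for integration over $C_\xi$ followed by integration over $\xi\in T$ with Lebesgue measure. By Lemma \ref{estimate}, every $\phi\in C_c^\infty(F^\circ)$ satisfies
\begin{equation}\label{star}
\iint U_\nu\,\ddb\phi+t_\nu\iint\big(i\partial\phi\wedge A_\nu-i\db\phi\wedge\bar A_\nu\big)=o(t_\nu).
\end{equation}
By a test form we mean a smooth compactly supported family of $(1,1)$-forms on the curves $C_\xi$, $\xi\in T$. A test form whose integral over every $C_\xi$ vanishes can be written as $\ddb\phi$ with $\phi\in C_c^\infty(F^\circ)$.

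\emph{Step 1. The limit of $U_\nu$ is a nonconstant polynomial on $V$.}
The coefficients of the $U_\nu$ are uniformly bounded. Passing to a subsequence, we may assume that they converge weak-$*$ in $L^\infty$ to the coefficients of a fiberwise polynomial $U_\infty$.

The limit is not zero. Indeed, holomorphic trivializations of our bundle over $\PP^2\times\Delta$ provide holomorphic charts for the $F_t$ that vary smoothly with $t$. In such a chart, apply the mean value inequality to $e^{\delta_\nu\varphi}U_\nu$ on a ball of fixed small radius, centered at a unit vector where $U_\nu=1$. This bounds the integral of $U_\nu$ over $\{|\xi|\leq2\}\subset F$ below by a positive constant.

By (\ref{star}), $\iint U_\infty\,\ddb\phi=0$ for all $\phi$. So $U_\infty(x,\xi)=h(\xi)$ almost everywhere, where $h$ is a measurable function on $V$ with $0\leq h(\xi)\leq|\xi|^{2k}$. The map $x\mapsto F_x$ is a finite surjection from $\PP^2$ to the space of planes in $V$. Hence, on almost every plane through the origin, $h$ agrees almost everywhere with a polynomial of degree at most $2k$. By Fubini's theorem, for almost every $\zeta\in V$ the same is true on almost every complex line parallel to $\zeta$. For such $\zeta$, the real directional derivative $D_\zeta^{2k+1}h$ vanishes as a distribution on $V$. By continuity it vanishes for every $\zeta$, and so $h$ is a real polynomial.

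Since $h\neq0$ and $h(0)=0$, we can fix $m$ with $\partial h/\partial\xi_m\neq0$. Moreover, $A_\nu$ converges weakly to $a_0+a_1+a_2$, where
$$a_l=\sum_j\frac{\partial h}{\partial\xi_j}(\xi)\,(\alpha_l\xi)_j$$
is a smooth $(0,1)$-form of weight $\bar\chi_l$ on each $C_\xi$.

\emph{Step 2. The Hodge decomposition of $a_m$.}
The antiholomorphic one-forms of weight $\bar\chi_m$ on $C_\xi$ are the multiples of $\bar\eta_m$. Therefore
\begin{equation}\label{decomp}
a_m=\db b+\lambda(\xi)\bar\eta_m
\end{equation}
for a unique function $b$ of weight $\bar\chi_m$. Since the family of curves is locally trivial, $b$ is smooth on $F^\circ$. Wedge (\ref{decomp}) with $\eta_m$ and integrate. By (\ref{period}) and (\ref{hodge}),
\begin{equation}\label{lambda}
\lambda(\xi)=\frac{i}{c_m}\,|\xi_0\xi_1\xi_2\xi_m|^{1/2}\,\frac{\partial h}{\partial\xi_m}(\xi).
\end{equation}

\emph{Step 3. The function $b$ is polynomial along the fibers of $F\to\PP^2$.}
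Let $\psi$ be any test form. Its component $\psi^{\chi_m}$ has integral zero on each curve, so $\psi^{\chi_m}=\ddb\phi$ for some $\phi\in C_c^\infty(F^\circ)$ of weight $\chi_m$. Divide (\ref{star}) by $t_\nu$ and pass to the limit. Among the six forms $a_l,\bar a_l$, only $a_m$ has weight $\bar\chi_m$, so only $a_m$ contributes. Using (\ref{decomp}) and Stokes' theorem, we obtain
$$\lim_\nu\frac1{t_\nu}\iint U_\nu^{\bar\chi_m}\psi=\lim_\nu\frac1{t_\nu}\iint U_\nu\,\ddb\phi=-\iint i\partial\phi\wedge a_m=\iint b\,\ddb\phi=\iint b\,\psi.$$
Thus $t_\nu^{-1}U_\nu^{\bar\chi_m}$ converges to $b$ as a distribution on $F^\circ$. Because $F_{\gamma x}=F_x$, each $U_\nu^{\bar\chi_m}$ is a polynomial of degree at most $2k$ on every $F_x$. Hence all derivatives of $b$ of order $2k+1$ along the fibers $F_x$ vanish.

\emph{Step 4. The contradiction.}
Work where $x_0=1$ and $x_1x_2\neq0$. Use $(x_1,x_2,\xi_1,\xi_2)$ as coordinates on $F$, so that $\xi_0=-\xi_1x_1^4-\xi_2x_2^4$. Fix $x$ in this region such that $\partial h/\partial\xi_m$ does not vanish identically on $F_x$. This is possible because these planes cover a dense subset of $V$.

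The set $F_x\cap T$ is connected. By Step 3, $\partial b/\partial\bar x_1$ and $\partial b/\partial\bar x_2$ restrict to it as elements of the ring $R=\C[\xi_1,\xi_2,\bar\xi_1,\bar\xi_2]$. The vector field
$$v=\xi_2x_2^3\frac{\partial}{\partial x_1}-\xi_1x_1^3\frac{\partial}{\partial x_2}$$
is tangent to the curves $C_\xi$, and $\eta_m(v)=\pm x_m/4$. Evaluating (\ref{decomp}) on $\bar v$ gives
$$\pm\frac{\bar x_m}{4}\,\lambda=a_m(\bar v)-\bar v b.$$
Both terms on the right belong to $R$. So $\lambda$ restricts on $F_x\cap T$ to an element of $R$, and (\ref{lambda}) gives the identity
$$c_m^4\lambda^4=|\xi_0\xi_1\xi_2\xi_m|^2\Big(\frac{\partial h}{\partial\xi_m}\Big)^4$$
between nonzero elements of $R$. The linear forms $\xi_0,\xi_1,\xi_2$ and their conjugates are pairwise nonproportional primes of $R$. For $j\neq m$, the multiplicity of $\xi_j$ is divisible by $4$ on the left, and congruent to $1$ modulo $4$ on the right. This is impossible.
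\end{proof}

\section{Proof of main results}

\subsection{The projective plane}

We first turn the gap between Propositions \ref{finsler} and \ref{obstruction} into a twist by a line bundle. The integer $d$ below provides room for later use.

\begin{proposition}\label{plane}
Given integers $k\geq1$ and $d\geq0$, there is a rank two bundle $E$ on $\PP^2$ such that $E(-d)$ is Kobayashi positive, while $\cP_j(E(l)^*,0)=\{0\}$ for $1\leq j\leq k$ and $0\leq l\leq d$.
\end{proposition}

\begin{proof}
Choose $\varepsilon$ so that Proposition \ref{obstruction} holds for all degrees $j\leq k$. Fix $0<t<\varepsilon$ so small that Proposition \ref{finsler} applies with $\varepsilon/(2k)$ in place of $\varepsilon$. For a large integer $\ell$, there is an integer $a$ with
$$\frac{\varepsilon t}{2k}\leq\frac{a-d-1}{\ell}\qquad\text{and}\qquad\frac{a+d}{\ell}\leq\frac{\varepsilon t}{k}.$$
Let $g(x)=[x_0^\ell:x_1^\ell:x_2^\ell]$, and define
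$$E=g^*F_t^*\otimes O(a).$$
For $s\geq0$, let $\|\cdot\|_s$ be the metric on $O(-s)$ induced by the norm $(\sum|x_j|^{2\ell})^{1/(2\ell)}$ on $\C^3$. A local holomorphic frame $e$ satisfies $\ddb\log\|e\|_s^2=(s/\ell)g^*\omega$.

On $E(-d)^*=g^*F_t\otimes O(-(a-d-1))\otimes O(-1)$, let $N$ be the product of $g^*N_t$, $\|\cdot\|_{a-d-1}$, and the standard metric of $O(-1)$. Then $N$ is a norm on each fiber, and
$$\ddb\log N^2\geq\Big(\frac{a-d-1}{\ell}-\frac{\varepsilon t}{2k}\Big)g^*\omega+\omega\geq\omega.$$
By Lemma \ref{norm}, $E(-d)$ is Kobayashi positive.

Now let $U\in\cP_j(E(l)^*,0)$. Define $\widetilde U$ on $g^*F_t$ by $\widetilde U(\xi)=U(\xi\otimes e)$, where $e$ is any vector in $O(-a-l)$ over the same point with $\|e\|_{a+l}=1$. For a local potential $\varphi$ of $\omega$, the function $e^{\delta\varphi\circ g}\widetilde U$ is plurisubharmonic, where $\delta=j(a+l)/\ell\leq\varepsilon t$. So $g_*\widetilde U\in\cP_j(F_t,\varepsilon t)=\{0\}$. Since $\widetilde U\geq0$, we conclude that $U=0$.
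\end{proof}

\subsection{Finite maps and extension to higher dimension}

\begin{proof}[Proof of Theorem \ref{thm 2}, statement 1]
We use Lemma \ref{norm}. Let $N$ be a negative norm on $E^*$, with $\ddb\log N\geq\kappa$. We may take $\kappa$ to be a small multiple of the curvature form of a positive line bundle. The pull-back of that line bundle is ample, so $g^*\kappa+\ddb\psi>0$ for some smooth function $\psi$ on $Y$. Then $e^\psi g^*N$ is a negative norm on $g^*E^*$.

Conversely, suppose that $g$ is surjective and $N$ is a negative norm on $g^*E^*$. We have $\ddb\log N\geq g^*\kappa$ for a small K\"ahler form $\kappa$ on $X$. The trace $g_*N$ is continuous and is a norm on each fiber. If $\varphi$ is a local potential of $\kappa$, then $e^{-\varphi}g_*N=g_*(e^{-\varphi\circ g}N)$ is plurisubharmonic. So $g_*N$ is a negative norm.
\end{proof}

In the next two lemmas, \emph{positive} means either Kobayashi positive throughout, or ample throughout. In both cases the following hold.
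\begin{enumerate}
\item[(a)] Quotients, direct sums, and extensions of positive bundles are positive.
\item[(b)] Positivity is preserved by finite pull-back, and descends along finite surjective maps.
\item[(c)] If $E$ is positive and $L$ is a globally generated line bundle, then $E\otimes L$ is positive, and so is $E\boxtimes O(1)$ on $X\times\PP^s$.
\end{enumerate}
For ample bundles see \cite[Chapter 6]{Laz}. For Kobayashi positive bundles, (a) is contained in \cite[Theorems 1 and 2]{WuIII}, (b) has just been proved, and (c) follows from Lemma \ref{norm} by multiplying norms.

Regard $\PP^n$ as the space of binary forms of degree $n$ up to scale. For $n\geq2$, multiplication of forms is a finite flat map $\pi:\PP^{n-1}\times\PP^1\to\PP^n$ of degree $n$, with $\pi^*O(1)=O(1,1)$. For a vector bundle $M$ on $\PP^{n-1}\times\PP^1$, the direct image $\pi_*M$ is a vector bundle, and $\pi^*\pi_*M\to M$ is surjective.

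\begin{lemma}\label{push}
If $M(-d-1,-d-n)$ is positive, then $(\pi_*M)(-d)$ is positive.
\end{lemma}

\begin{proof}
By the projection formula we may assume $d=0$. Let $q:(\PP^1)^n\to\PP^n$ send $(\ell_1,\ldots,\ell_n)$ to $\ell_1\cdots\ell_n$. By (b), it is enough to show that $q^*\pi_*M$ is positive.

We identify $\PP^{n-1}\times\PP^1$ with the divisor $\{(f,\ell):\ell\text{ divides }f\}$ in $\PP^n\times\PP^1$. Its base change by $q$ is the divisor $D=D_1+\cdots+D_n$ in $(\PP^1)^n\times\PP^1$, where $D_j=\{\ell=\ell_j\}\simeq(\PP^1)^n$. The bundle $q^*\pi_*M$ is the direct image on $(\PP^1)^n$ of the pull-back of $M$ to $D$.

The sheaf $O_D$ has a filtration by ideals with successive quotients $O_{D_j}(-D_1-\cdots-D_{j-1})$. Let $H_j$ be the pull-back of a point from the $j$-th factor of $(\PP^1)^n$. For $l\neq j$, the restriction of $D_l$ to $D_j$ has class $H_l+H_j$. Consequently $q^*\pi_*M$ has a filtration by subbundles with successive quotients
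$$M_j=\sigma_j^*M\otimes O\Big(-(j-1)H_j-\sum_{l<j}H_l\Big),\qquad\text{where }\ \sigma_j(\ell_1,\ldots,\ell_n)=\Big(\prod_{l\neq j}\ell_l,\ \ell_j\Big).$$
The map $\sigma_j$ is finite, and $\sigma_j^*O(1,n)=O(nH_j+\sum_{l\neq j}H_l)$. So $M_j$ is the tensor product of $\sigma_j^*(M(-1,-n))$ with a globally generated line bundle. It is positive by (b) and (c), and (a) finishes the proof.
\end{proof}

\begin{lemma}\label{extend}
Let $n\geq3$, and let $E$ be a bundle of rank $e$ on $\PP^2$ with $E(2-n)$ positive. For every $r\geq\max(n,e+2)$, there is a positive bundle $W$ of rank $r$ on $\PP^n$ whose restriction to a plane $\Pi\simeq\PP^2$ has $E$ as a quotient.
\end{lemma}

\begin{proof}
Put $W_2=E$. For $3\leq j\leq n$, define $W_j=\pi_*(W_{j-1}\boxtimes O(n+1))$ on $\PP^j$. By (c), Lemma \ref{push}, and induction, $W_j(j-n)$ is positive. The map $\pi$ embeds $\PP^{j-1}\times\{\text{point}\}$ as a hyperplane, and on this hyperplane $W_j$ surjects onto $W_{j-1}$. So $W_n$ has the required properties, except for its rank. Adding copies of $O(1)$ raises the rank.

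To lower the rank we use Serre's argument on general sections. Suppose that $W$ is positive of rank $\rho>r$, with a surjection $W|_\Pi\to E$. Let $K$ be its kernel, and let $\mathcal W$ be the kernel of the sheaf map $W\to E$ on $\PP^n$. For large $a$, the sheaf $\mathcal W(a)$ is globally generated. Its sections, viewed as sections of $W(a)$, span the fibers of $W(a)$ outside $\Pi$ and the fibers of $K(a)$ along $\Pi$. These fibers have dimensions $\rho>n$ and $\rho-e>2$, respectively. So a general such section vanishes nowhere. The quotient of $W$ by the resulting subbundle $O(-a)$ has rank $\rho-1$, is positive by (a), and still surjects onto $E$ along $\Pi$. We repeat this until the rank is $r$.
\end{proof}

\subsection{Arbitrary projective manifolds}

Fix a finite surjective morphism $g:X\to\PP^n$, where $n=\dim X$.

\begin{proof}[Proof of Theorem \ref{thm 1}]
A quotient of a Griffiths semipositive bundle is Griffiths semipositive, and $S^jE$ is a quotient of $E^{\otimes j}$. So the tensor powers need no separate treatment, and for $n=2$ the second statement implies the first.

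Suppose $n=2$. Take $E_0$ from Proposition \ref{plane} with $d=k$, and put $W=E_0\oplus O(1)^{\oplus(r-2)}$. By (a)--(c), $E=g^*W$ is Kobayashi positive. Let $\lambda$ be as in the second statement. Put $j=\lambda_1$ and $\lambda'=(\lambda_2,\lambda_3,\ldots)$. By Pieri's rule, $S^\lambda W$ has the direct summand $S^jE_0\otimes S^{\lambda'}(O(1)^{\oplus(r-2)})$. This summand is nonzero because $\lambda'$ has at most $r-2$ rows. Hence $S^jE_0\otimes O(|\lambda'|)$ is a quotient of $S^\lambda W$.

If $S^\lambda E$ were Griffiths semipositive, then $g^*(S^jE_0\otimes O(|\lambda'|))$ would be too. Since $|\lambda'|\leq jk$, so would $g^*S^j(E_0(k))$. By Lemma \ref{poly}, this contradicts $\cP_j(E_0(k)^*,0)=\{0\}$.

Suppose $n\geq3$, so that $r\geq\max(n,4)$. Take $E_0$ from Proposition \ref{plane} with $d=n-2$. Lemma \ref{extend} gives a Kobayashi positive bundle $W$ of rank $r$ on $\PP^n$ such that $E_0^*$ is a subbundle of $W^*|_\Pi$. By (b), $E=g^*W$ is Kobayashi positive. If $S^jE$ were Griffiths semipositive for some $1\leq j\leq k$, Lemma \ref{poly} would give an element of $\cP_j(W^*,0)$ that is positive off the zero section. Its restriction to $E_0^*$ would be a nonzero element of $\cP_j(E_0^*,0)$, contrary to Proposition \ref{plane}.
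\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 2}, statement 2]
By \cite[Theorem 1.1]{LiuWan}, there is an ample rank two bundle $M_0$ on $\PP^1\times\PP^1$ that is not Kobayashi positive. Let $M$ be its pull-back by the map that is a power map of degree $\ell$ on each factor. By (b), $M$ is not Kobayashi positive. Small rational twists of an ample bundle are ample \cite[Section 6.2]{Laz}, so $M(1-n,-n)$ is ample for large $\ell$.

Let $E_0=\pi_*M$, a bundle of rank four on $\PP^2$. By Lemma \ref{push}, $E_0(2-n)$ is ample. Since $M$ is a quotient of $\pi^*E_0$, properties (a) and (b) show that $E_0$ is not Kobayashi positive.

If $n=2$, put $W=E_0\oplus O(1)^{\oplus(r-4)}$. If $n\geq3$, let $W$ be the ample bundle of rank $r$ given by Lemma \ref{extend}. In both cases $W$ is ample, and $E_0$ is a quotient of its restriction to a plane. So $W$ is not Kobayashi positive, by (a) and (b). Using (b) once more, $g^*W$ is ample and not Kobayashi positive.
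\end{proof}

\end{document}
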